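\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pp}{\partial}
\newcommand{\ssec}{\subsection*}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Free convolution for the queer Lie superalgebra]
{Free convolution and Gaussian fluctuations for representations of the queer Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how tensor products and restrictions of irreducible polynomial $\fq(N)$-modules decompose as $N\to\infty$, for highest weights of any limit shape and any degree of atypicality. A component chosen in proportion to its dimension has a deterministic limit shape and Gaussian fluctuations with an explicit covariance. The limit shape is given by a new convolution of measures of mass at most one, which we linearize. In particular, we find the limit shape and the fluctuations of random marked shifted tableaux.
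\end{abstract}

\maketitle

\section*{Introduction}

All modules are complex and finite dimensional.

\ssec{1.1} Biane \cite{Bi} found that free convolution governs tensor products of irreducible $U(N)$-modules with rapidly growing highest weights. Bufetov and Gorin \cite{BG1} treated weights of size comparable with $N$, for all classical groups, and obtained the quantized free convolution; see also \cite{CNS}. The central limit theorem for $U(N)$ is proved in \cite{BG2}. The results of \cite{BG1}, \cite{BG2} rest on the asymptotics of normalized Schur polynomials \cite{GM}, \cite{GP}.

The irreducible polynomial $\fq(N)$-modules $V^\la$ are labelled by the strict partitions $\la$ with $\ell(\la)\le N$ parts. Up to powers of $2$, their characters are Schur's polynomials $P_\la(x_1,\dots,x_N)$, see \cite{Se1}. If $\ell(\la)\ge N-1$, then $P_\la$ is a Schur polynomial times $\prod_{i<j}(x_i+x_j)$, and the methods for $U(N)$ apply, cf.\ \cite{BK}. For shorter $\la$ the module is atypical, and in general even its dimension has no product formula, cf.\ \cite{R}. Matsumoto and \'Sniady \cite{MS} proved limit theorems for spin representations of symmetric groups; these cover standard shifted tableaux and tensor powers of the natural $\fq(N)$-module.

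As far as we know, neither a law of large numbers nor a central limit theorem was known for tensor products or restrictions of modules $V^\la$ of general shape. We prove both, with no condition on the number of parts.

\ssec{1.2. Limit shapes and their transforms} Let $\cM$ be the set of compactly supported measures $\mu$ on $[0,\infty)$ with density at most $1$ and mass $|\mu|\le1$. To a strict partition with at most $N$ parts we assign the measure
$$
m_N[\la]=\frac1N\sum_{i\le\ell(\la)}\delta_{\la_i/N}.
$$
We write $\la(N)\to\mu$ if $\la_1(N)=O(N)$ and $m_N[\la(N)]\to\mu$ weakly. The possible limits are exactly the elements of $\cM$.

For $\mu\in\cM$ define $a=a_\mu\ge0$ by
$$
a+\int\frac{x\,d\mu(x)}{\sqrt{x^2+a^2}}=1.\eqno(1.2.1)
$$
Put $X=\sqrt{x^2+a^2}$ and $Z=Z(z)=\sqrt{z^2+a^2}$, where $Z\sim z$ at infinity, and set
$$
G_\mu(z)=\log\frac{Z+a}{z}+\int\frac{x\,d\mu(x)}{X(Z-X)}=\frac1z+O(z^{-2}).\eqno(1.2.2)
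$$
Let $K_\mu(u)=u^{-1}+O(1)$ be the inverse function, and let $L_\mu(u)=Z(K_\mu(u))$. We define two power series:
$$
R_\mu(u)=K_\mu(u)-\frac1{\sinh u},
$$
$$
S_\mu(u,v)=\pp_u\pp_v\log\frac{K_\mu(u)-K_\mu(v)}{\bigl(K_\mu(u)L_\mu(v)+L_\mu(u)K_\mu(v)\bigr)\tanh\frac{v-u}2}.
$$

\begin{stm}{1.2.1. Lemma}
Equation $(1.2.1)$ has a unique solution $a\ge0$. The series $R_\mu$ determines $\mu$.
\end{stm}

If $|\mu|=1$, then $a=0$ and $G_\mu$ is the Cauchy transform. If $|\mu|<1$, then $a>0$ and $G_\mu$ depends on $\mu$ nonlinearly. For example, the Lebesgue measure on $[0,b]$, $b\le1$, has
$$
a=\sqrt{1-b^2},\qquad G_\mu=\log\frac z{Z-1},\qquad R_\mu=\frac{\sqrt{1+b^2(e^{2u}-1)}-1}{2\sinh u}.
$$

For series $K(u)=u^{-1}+O(1)$ and $S(u,v)$ set
$$
C[K,S](u,v)=S(u,v)+\pp_u\pp_v\log\frac{\tanh\frac{v-u}2}{K(u)-K(v)}.
$$
Below, $p_k$ is the $k$th power sum, and all residues are taken at $0$. Fluctuations are measured by the odd power sums of the highest weight, which determine the central character.

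\begin{stm}{1.3. Theorem}
Let $\la^j(N)\to\mu_j$ for $j=1,\dots,r$. Choose $\nu=\nu(N)$ with probability proportional to the dimension of the $\nu$-isotypic component of the $\fq(N)$-module $V^{\la^1}\otimes\dots\otimes V^{\la^r}$. Then

{\em i)} There is a unique $\mu\in\cM$ such that
$$
R_\mu=R_{\mu_1}+\dots+R_{\mu_r},
$$
and $m_N[\nu]\to\mu$ weakly in probability. In particular, $\ell(\nu)/N\to|\mu|$.

{\em ii)} The variables $p_k(\nu/N)-\E p_k(\nu/N)$, $k=1,3,5,\dots$, converge jointly, with all moments, to a Gaussian family with covariance
$$
\Res_u\Res_v K_\mu(u)^kK_\mu(v)^l\,C[K_\mu,S_{\mu_1}+\dots+S_{\mu_r}](u,v).
$$
\end{stm}

Thus addition of the series $R_\mu$ defines an associative and commutative convolution on $\cM$.

\ssec{1.4. Restrictions} Take a uniformly random marked shifted tableau of shape $\la$ in the alphabet $1'<1<\dots<N'<N$, see \cite[III.8]{Ma}. For $0<\alpha\le1$ put $N_\alpha=\lfloor\alpha N\rfloor$, and let $\nu^\alpha$ be the shape occupied by the letters $\le N_\alpha$. The law of $\nu^\alpha$ is given by the relative dimensions of the isotypic components of $V^\la$ restricted to $\fq(N_\alpha)$.

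\begin{stm}{1.5. Theorem}
Let $\la(N)\to\mu$. Then

{\em i)} There is a unique $\mu_\alpha\in\cM$ with $R_{\mu_\alpha}=R_\mu/\alpha$, and $m_{N_\alpha}[\nu^\alpha]\to\mu_\alpha$ weakly in probability.

{\em ii)} The centred variables $p_k(\nu^\alpha/N_\alpha)$, for odd $k$ and finitely many $\alpha$, converge jointly, with all moments, to a Gaussian family. For $\alpha\ge\beta$ the limit covariance of $p_k(\nu^\alpha/N_\alpha)$ and $p_l(\nu^\beta/N_\beta)$ is
$$
\Res_u\Res_v K_{\mu_\alpha}(u)^kK_{\mu_\beta}(v)^l\,C[K_{\mu_\alpha},S_\mu](u,v).
$$
\end{stm}

\ssec{1.6. Normalized characters} Set
$$
\chi_\la(t_1,\dots,t_N)=P_\la(e^{t_1},\dots,e^{t_N})/P_\la(1,\dots,1).
$$
Let $F_N$ be symmetric formal series in $t_1,\dots,t_N$ with constant term $1$. In degrees $\le N$ such a series is uniquely expressed through the $p_k=p_k(t)$. We call the sequence $F_N$ {\it regular with data} $(R,S)$ if, coefficientwise in the $p_k$,
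$$
\log F_N=\sum_k\bigl(Nr_k+o(N)\bigr)\frac{p_k}k+\frac12\sum_{k,l}s_{kl}\frac{p_kp_l}{kl}+o(1),
$$
where $R=\sum r_ku^{k-1}$, $S=\sum s_{kl}u^{k-1}v^{l-1}$ and $s_{kl}=s_{lk}$. Data are added under multiplication and subtracted under division. Setting all but $N_\alpha$ of the variables equal to $0$ gives a regular sequence in $N_\alpha$ variables with data $(R/\alpha,S)$.

\begin{stm}{1.7. Theorem}
If $\la(N)\to\mu$, then the sequence $\chi_{\la(N)}$ is regular with data $(R_\mu,S_\mu)$.
\end{stm}

\ssec{1.8} In \S2 we multiply $P_\la$ by $\prod_{i<j}\tanh\frac{t_i-t_j}2$. Sergeev \cite[Lemma 1.2.3]{Se2} showed that this factor conjugates the radial part of the cubic Laplace operator of $\fq(N)$ to an operator with constant coefficients. We write the product as an average of Harish-Chandra integrals, in which the missing parts of $\la$ are replaced by random imaginary pairs $\pm iy$. These pairs do not affect the odd power sums. At $t=0$ the integral amounts to Rosengren's expression \cite{R} for $P_\la(1,\dots,1)$ as a Christoffel--Darboux kernel.

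In \S3 we find the asymptotics of the imaginary pairs. In \S4 we relate the averaged integrals to cumulants, and in \S5 we prove the theorems.

\section*{\S2. Characters as averages of Harish-Chandra integrals}

\ssec{2.1} Regard $\zeta,t\in\mathbb C^N$ as diagonal matrices, and let $\Delta$ be the Vandermonde product. We use the classical formulas \cite{IZ}
$$
\begin{aligned}
B(\zeta;t)&=\int_{U(N)}e^{\tr(\zeta UtU^{-1})}dU
=\mathrm{const}\cdot\frac{\det(e^{\zeta_it_j})}{\Delta(\zeta)\Delta(t)}\\
&=\sum_{\ell(\kappa)\le N}\frac{s_\kappa(\zeta)s_\kappa(t)}{\prod_{(i,j)\in\kappa}(N+j-i)}.
\end{aligned}\eqno(2.1.1)
$$

Let $\la$ be strict with $\ell\le N$ parts. Write $d=N-\ell=2m+e$, where $e\in\{0,1\}$. Let $H$ be the set of positive integers that are not parts of $\la$, and put
$$
\omega(y)=\prod_{h\in H}\Bigl(1+\frac{y^2}{h^2}\Bigr)^{-1}
=\frac{\pi y}{\sinh\pi y}\prod_{i=1}^\ell\Bigl(1+\frac{y^2}{\la_i^2}\Bigr).
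$$
Let $(y_1,\dots,y_m)\in\mathbb R^m$ be random, with density proportional to
$$
\prod_{k<l}(y_k^2-y_l^2)^2\prod_k y_k^{2e}\omega(y_k).\eqno(2.1.2)
$$
The {\it completion} of $\la$ is the random vector
$$
\hat\la=(\la_1,\dots,\la_\ell,iy_1,-iy_1,\dots,iy_m,-iy_m)\in\mathbb C^N,
$$
with one zero appended if $e=1$. For odd $k$ we have $p_k(\hat\la)=p_k(\la)$. Finally, set
$$
D_N(t)=\prod_{i<j}\frac{\tanh\frac12(t_i-t_j)}{\frac12(t_i-t_j)}.
$$

\begin{stm}{2.2. Lemma}
$D_N(t)\chi_\la(t)=\E B(\hat\la;t)$ near $t=0$, and also as formal series.
\end{stm}

\begin{proof} By \cite[III.2]{Ma},
$$
P_\la(x)=\frac1{d!}\sum_{\sigma\in S_N}\sigma\Bigl(x_1^{\la_1}\cdots x_\ell^{\la_\ell}\prod_{i\le\ell,\ i<j\le N}\frac{x_i+x_j}{x_i-x_j}\Bigr).
$$
Multiply this by $\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}$. The sum becomes the antisymmetrization of $x^\la\prod_{\ell<i<j}\frac{x_i-x_j}{x_i+x_j}$. By Schur's identity the last product is the Pfaffian of the matrix $\bigl(\frac{x_i-x_j}{x_i+x_j}\bigr)$; for odd $d$ one adds a variable equal to $0$. Hence $P_\la(e^t)\prod_{i<j}\tanh\frac{t_i-t_j}2$ is proportional to the antisymmetrization of
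$$
e^{\la_1t_1+\dots+\la_\ell t_\ell}\prod_{k=1}^m\tanh\frac{t_{\ell+2k-1}-t_{\ell+2k}}2.
$$
Now use $\tanh\frac u2=\int_{\mathbb R}\frac{\sin yu}{\sinh\pi y}\,dy$. Under antisymmetrization, $\sin y(t-t')$ may be replaced by $-ie^{iyt-iyt'}$. So our function is proportional to
$$
\int_{\mathbb R^m}\det(e^{\hat\la_it_j})\prod_k\frac{dy_k}{\sinh\pi y_k}
=\mathrm{const}\cdot\Delta(t)\int_{\mathbb R^m}B(\hat\la;t)\,\Delta(\hat\la)\prod_k\frac{dy_k}{\sinh\pi y_k}.
$$
Up to a nonzero constant,
$$
\Delta(\hat\la)=\prod_{k<l}(y_k^2-y_l^2)^2\prod_k\Bigl(y_k^{1+2e}\prod_i(y_k^2+\la_i^2)\Bigr),
$$
which gives the density (2.1.2). Divide by $\Delta(t)$ and fix the constant at $t=0$. Since $|B(\zeta;t)|\le\exp(\max|\zeta_i|\sum|t_j|)$ and $\omega$ decays exponentially, we may differentiate under the integral near $t=0$.
\end{proof}

\begin{stm}{2.3. Lemma}
The sequence $D_N$ is regular with data
$$
\Bigl(\frac1{\sinh u}-\frac1u,\quad\pp_u\pp_v\log\frac{\tanh\frac{v-u}2}{v-u}\Bigr).
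$$
\end{stm}

\begin{proof} The series $f(u)=\log(\frac2u\tanh\frac u2)$ is even and vanishes at $0$. Hence
$$
\log D_N=N\sum_if(t_i)+\frac12\sum_{i,j}\bigl(f(t_i-t_j)-f(t_i)-f(t_j)\bigr).
$$
The first sum is linear in the $p_k$, and the second is quadratic. Finally, $f'(u)=1/\sinh u-1/u$.
\end{proof}

\section*{\S3. Asymptotics of the completion}

\ssec{3.1. Proof of Lemma 1.2.1} Let $\eta=1-d\mu/dx$. Then $0\le\eta\le1$, and $\eta(x)=1$ for large $x$. The function
$$
\tau(a)=\int_0^\infty\Bigl(1-\frac x{\sqrt{x^2+a^2}}\Bigr)\eta(x)\,dx
=a-|\mu|+\int\frac{x\,d\mu(x)}{\sqrt{x^2+a^2}}\eqno(3.1.1)
$$
is continuous and increases strictly from $0$ to $\infty$. Denote its inverse by $a(\tau)$. Equation (1.2.1) says that $a_\mu=a(1-|\mu|)$.

Next, $R_\mu$ determines $G_\mu$. Since $Z$ is odd,
$$
G_\mu(z)+G_\mu(-z)=\int\frac{2x\,d\mu(x)}{z^2-x^2}.
$$
This gives the odd moments of $\mu$. They determine $x\,d\mu(x)$ by the Weierstrass theorem, and $\mu$ has no atom at $0$. \qed

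\ssec{3.2} Let $\varphi_n$ be the orthonormal polynomials for the even weight $\omega$, with positive leading coefficients. Then
$$
y\varphi_n=b_{n+1}\varphi_{n+1}+b_n\varphi_{n-1},\qquad b_0=0,\quad b_n>0\ \text{ for } n\ge1.
$$
For real $h>0$ put $U_0(h)=0$ and
$$
U_n(h)=b_n\int\frac{y\,\varphi_n\varphi_{n-1}}{y^2+h^2}\,\omega\,dy,\qquad
W_n(h)=\int\frac{h^2\varphi_n^2}{y^2+h^2}\,\omega\,dy.
$$
Part iv) of the next lemma is Freud's equation \cite{F} for the weight $\omega$.

\begin{stm}{3.2.1. Lemma}
{\em i)} $b_n\le n+N+1$.

{\em ii)} $W_n=1-U_n-U_{n+1}\ge h^2/(h^2+b_n^2+b_{n+1}^2)$.

{\em iii)} For $n\ge1$ we have $U_n(1-U_n)=(b_n/h)^2W_{n-1}W_n$ and $0<U_n\le b_n^2/(h^2+b_n^2)$.

{\em iv)} $2\sum_{h\in H}U_n(h)=n$.
\end{stm}

\begin{proof} Put $V=-\omega'/\omega=\sum_{h\in H}2y/(y^2+h^2)$. The terms have the same sign, and $|V|\le\pi$.

i) Integration by parts gives $\int yV\varphi_n^2\omega=2n+1$. Also
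$$
yV\ge\pi y\coth\pi y-1-2\ell\ge\pi|y|-1-2N.
$$
So $\int|y|\varphi_n^2\omega\le n+N+1$. Now apply the Cauchy--Schwarz inequality to $b_n=\int y\varphi_n\varphi_{n-1}\omega$.

ii) The equality follows from the recurrence. The inequality is Jensen's, since $\int y^2\varphi_n^2\omega=b_n^2+b_{n+1}^2$.

iii) Let $c_j=\int\varphi_j\omega\,dy/(y-ih)$. By parity,
$$
U_n=b_n\int\frac{\varphi_n\varphi_{n-1}}{y-ih}\,\omega\,dy,\qquad
\frac ihW_j=\int\frac{\varphi_j^2}{y-ih}\,\omega\,dy.
$$
Subtract from one of the polynomial factors its value at $ih$, and use orthogonality. This gives
$$
U_n=b_n\varphi_{n-1}(ih)c_n=1+b_n\varphi_n(ih)c_{n-1},\qquad \frac ihW_j=\varphi_j(ih)c_j.
$$
Multiplying the expressions for $U_n$ and $U_n-1$ we get the identity. It implies $0<U_n<1$. The upper bound follows because $W_{n-1},W_n\le1-U_n$.

iv) We have $\int\varphi_n\varphi_{n-1}V\omega=\int(\varphi_n\varphi_{n-1})'\omega=n/b_n$.
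\end{proof}

In the rest of this section $\la=\la(N)\to\mu$, so $\omega$ and $b_n$ depend on $N$.

\begin{stm}{3.3. Lemma}
If $n/N\to\tau\ge0$, then $b_n/N\to a(\tau)/2$.
\end{stm}

\begin{proof} Put $a=a(\tau)$ and $c=2(\tau+2)^2$. Note that $a\le\tau+1$. It suffices to prove the claim along a further subsequence of any given subsequence.

{\it The limit equations.} Suppose first that $\tau>0$. We have $|U_n'(h)|\le b_n/h^2$. So we may assume that, for each $j\in\mathbb Z$,
$$
b_{n+j}/N\to\beta_j,\qquad U_{n+j}(Nx)\to u_j(x)
$$
locally uniformly in $x>0$. The measures $N^{-1}\sum_{h\in H}\delta_{h/N}$ converge to $\eta\,dx$ on bounded intervals. Put $w_j=1-u_j-u_{j+1}$. Lemma 3.2.1 gives $\beta_j\le\tau+1$ and
$$
\begin{gathered}
w_j\ge\frac{x^2}{x^2+c},\qquad 0\le u_j\le\frac{\beta_j^2}{x^2+\beta_j^2},\\
u_j(1-u_j)=\frac{\beta_j^2}{x^2}w_{j-1}w_j,\qquad 2\int_0^\infty u_j\eta\,dx=\tau.
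\end{gathered}\eqno(3.3.1)
$$
In the last relation, the bound in iii) controls the small and the large values of $h/N$.

If $\tau=0$, we may assume $n\ge1$, and the same argument gives (3.3.1) for $j=0$, together with the bound for $w_{-1}$. Then $u_0(x)=0$ for large $x$, so $\beta_0=0$, as required.

Let $\tau>0$ again. By (3.3.1), $\tau\le\pi\beta_j$. So the sequence $\delta_j=2\log(2\beta_j/a)$ is bounded, and we must show that it is zero. By (3.1.1), the relations (3.3.1) also have a solution independent of $j$:
$$
\beta_*=a/2,\qquad u_*(x)=\tfrac12\bigl(1-x/\sqrt{x^2+a^2}\bigr).
$$

{\it Convexity.} On the triangle $u,u'>0$, $w=1-u-u'>0$, consider the map
$$
\Gamma(u,u')=\Bigl(\tfrac12\log u(1-u)-\log w,\ \ \tfrac12\log u'(1-u')-\log w\Bigr).
$$
Its Jacobian matrix $\Gamma'$ is symmetric, with off-diagonal entries $1/w$. The first diagonal entry is $\frac1w+\frac1{2u}-\frac1{2(1-u)}>0$, and the second is similar. A direct computation gives
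$$
\det\Gamma'=\frac1{4u(1-u)u'(1-u')}\ge4.
$$
(The positivity of $\Gamma'$ is a case of the convexity of the Bethe free energy of matchings, cf.\ \cite{V}.)

Let $v_j=(u_j-u_*,u_{j+1}-u_*)$. Let $A_j$ be the average of $\Gamma'$ over the segment from $(u_*,u_*)$ to $(u_j,u_{j+1})$. By (3.3.1), for $x$ in a compact subset of $(0,\infty)$ all these segments lie in a compact subset of the triangle. Taking logarithms in the third relation of (3.3.1) we obtain
$$
\delta_j=(A_jv_j)_1+(A_{j-1}v_{j-1})_2.\eqno(3.3.2)
$$
For $0<\eps\le1$ put $\theta_j=e^{-\eps|j|}$. Then
$$
\Phi(x):=\sum_j\theta_j\delta_j\,(u_j-u_*)=\sum_j\bigl\langle v_j,\diag(\theta_j,\theta_{j+1})A_jv_j\bigr\rangle.
$$
The symmetric part of $\diag(\theta_j,\theta_{j+1})\Gamma'$ has positive diagonal and determinant
$$
\theta_j\theta_{j+1}\bigl(\det\Gamma'-w^{-2}\sinh^2(\eps/2)\bigr).
$$
If $x\ge\sqrt{c\eps}$, then $w\ge\eps/2$ on all the segments. The determinant is then at least $2\theta_j\theta_{j+1}$, and so $\Phi(x)\ge0$.

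Fix a unit interval to the right of $\sqrt c$ on which $\eta=1$. For $x$ in this interval, the matrices $\Gamma'$ are also uniformly bounded on the segments. Together with (3.3.2), this gives
$$
\Phi(x)\ge c_1\sum\theta_j|v_j|^2\ge c_2\sum\theta_j\delta_j^2,
$$
where $c_1,c_2>0$ do not depend on $\eps$.

{\it Conclusion.} For every $x$ we have $|\Phi(x)|\le\sum\theta_j|\delta_j|$. The last relation in (3.3.1) gives $\int\Phi\eta\,dx=0$. Therefore
$$
c_2\sum\theta_j\delta_j^2\le\sqrt{c\eps}\,\sum\theta_j|\delta_j|.\eqno(3.3.3)
$$
Since $\sum\theta_j\le3/\eps$, the Cauchy--Schwarz inequality yields $\sum\theta_j\delta_j^2\le3c/c_2^2$. Hence $\sum\delta_j^2<\infty$. For any $L$, the right side of (3.3.3) is at most
$$
\sqrt{c\eps}\sum_{|j|\le L}|\delta_j|+\Bigl(3c\sum_{|j|>L}\delta_j^2\Bigr)^{1/2}.
$$
Letting $\eps\to0$ and then $L\to\infty$, we get $\delta_j=0$ for all $j$.
\end{proof}

From now on, covariances and cumulants of complex variables are multilinear, without complex conjugation. In the next lemma we pass from recurrence coefficients to moments as in \cite{KV}, and to cumulants as in \cite{BD}.

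\begin{stm}{3.4. Lemma}
Let $\mathcal G(z)=\sum_{i=1}^N(z-\hat\la_i/N)^{-1}$. Coefficientwise in $z^{-1}$ and $w^{-1}$:

{\em i)} $N^{-1}\E\,\mathcal G(z)\to G_\mu(z)$.

{\em ii)} $\Cov(\mathcal G(z),\mathcal G(w))\to-\pp_z\pp_w\log\bigl(zZ(w)+wZ(z)\bigr)$.

{\em iii)} The joint cumulants of order $\ge3$ of the $p_k(\hat\la/N)$ tend to $0$.
\end{stm}

\begin{proof} Let $f$ be an even polynomial with $f(0)=0$, and put $Y=\sum_kf(y_k/N)$. Let $J$ be the matrix of multiplication by $y$ in the basis $\varphi_n$. Let $F$ be the restriction of the band matrix $f(J/N)$ to the indices $\equiv e\pmod2$, and let $\Pi$ be the projection onto the indices in $I=\{e,e+2,\dots,d-2\}$. The density (2.1.2) is proportional to the square of $\det(\varphi_n(y_k))_{n\in I,\,k\le m}$. So, as formal series in $s$,
$$
\E e^{sY}=\det\Bigl(\int e^{sf(y/N)}\varphi_n\varphi_{n'}\,\omega\,dy\Bigr)_{n,n'\in I}=\det\nolimits_I(\Pi e^{sF}\Pi).
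$$
Hence the coefficient of $s^r$ in $\log\E e^{sY}$ is
$$
\sum_{j\ge1}\frac{(-1)^{j-1}}j\sum_{\substack{r_1+\dots+r_j=r\\ r_i\ge1}}
\frac{\tr(\Pi F^{r_1}\Pi\cdots\Pi F^{r_j}\Pi)}{r_1!\cdots r_j!}.\eqno(3.4.1)
$$
We shall apply this to the coefficients of $f_z(y)=2z/(z^2+y^2)$, which is the contribution of the pair $\pm iy$ to $\mathcal G(z)$.

i) For $r=1$, Lemma 3.3 gives
$$
\frac1N\E Y=\frac1N\sum_{n\in I}F_{nn}\to\frac1{2\pi}\int_0^{1-|\mu|}\!\!\int_0^\pi f(a(\tau)\cos\vartheta)\,d\vartheta\,d\tau.
$$
Thus the limit of $N^{-1}\E\,\mathcal G(z)$ is the expansion of
$$
\int\frac{d\mu(x)}{z-x}+\int_0^{1-|\mu|}\frac{d\tau}{\sqrt{z^2+a(\tau)^2}}.
$$
Take $z$ large and positive, and write $a=a_\mu$. Substitute $s=a(\tau)$ and use (3.1.1). The second integral becomes $\int_0^\infty k(x)\eta(x)\,dx$, where
$$
\begin{aligned}
k(x)&=\int_0^a\frac{xs\,ds}{(x^2+s^2)^{3/2}(z^2+s^2)^{1/2}}\\
&=\frac{a^2}{X(zX+xZ)}=\frac1{z-x}-\frac x{X(Z-X)}.
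\end{aligned}
$$
If $a=0$, this proves i). If $a>0$, put $z=a\sinh\psi$ and $x=a\sinh\psi'$. Then
$$
\int_0^\infty k(x)\,dx=\int_0^\infty\frac{d\psi'}{\sinh(\psi+\psi')}=\log\frac{Z+a}z.
$$
Since $\eta\,dx=dx-d\mu$, we arrive at (1.2.2).

ii), iii) Let $r\ge2$, and expand the traces in (3.4.1) over closed paths of $r$ steps. The numerical coefficients add up to $0$, because $\log e^s=s$. So the paths that stay in $I$ cancel. There remain boundedly many paths, all within a bounded distance of the index $d$.

If $a=0$, the entries of $F$ near $d$ tend to $0$ by Lemma 3.3, and so do all cumulants of order $\ge2$. This agrees with ii).

If $a>0$, then $d\to\infty$. The entries of $F$ near $d$ tend to those of the two-sided Toeplitz matrix $F_\infty$ with symbol $f(a\cos\vartheta)=\sum\hat f_je^{2ij\vartheta}$. Consider (3.4.1) for $F_\infty$ and a long interval of $M$ indices. By reflection, each end of the interval contributes the limit we are looking for. By Gessel's identity \cite{Ge}, the corresponding Toeplitz determinant is $e^{sM\hat f_0}\sum_{\ell(\kappa)\le M}s_\kappa^2$, where the Schur functions are evaluated at $p_j=sj\hat f_j$. To any fixed order in $s$ and for large $M$, Cauchy's identity turns the sum into $\exp(s^2\sum_{j\ge1}j\hat f_j^2)$. So the variance of $Y$ tends to $\sum_{j\ge1}j\hat f_j^2$, and its higher cumulants tend to $0$. Joint cumulants follow by polarization.

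Finally, let $z=a\sinh\psi$ and $w=a\sinh\psi'$. We have $f_z=\pp_z\log(z^2+y^2)$, and $z^2+a^2\cos^2\vartheta$ is a multiple of $|1+e^{-2\psi+2i\vartheta}|^2$ by a factor independent of $\vartheta$. So $\hat f_j=\pp_z\bigl((-1)^{j-1}e^{-2j\psi}/j\bigr)$ for $j\ge1$. The limit covariance is
$$
\pp_z\pp_w\sum_{j\ge1}\frac{e^{-2j(\psi+\psi')}}j=-\pp_z\pp_w\log\sinh(\psi+\psi').
$$
It remains to note that $a^2\sinh(\psi+\psi')=zZ(w)+wZ(z)$.
\end{proof}

\section*{\S4. Averaged Harish-Chandra integrals and cumulants}

For random signatures, an equivalence of the kind proved here is due to Bufetov and Gorin \cite{BG3}. We need a version for complex vectors. The proof uses the power counting of \cite{CMSS} and the monotone factorizations of \cite{MN}.

\ssec{4.1} For each $N$ let $\zeta\in\mathbb C^N$ be a random vector, and let $\Theta_1,\dots,\Theta_q$ be centred random variables on the same space. We assume that all moments are finite; the case $q=0$ is allowed. Consider the formal series
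$$
F_N=\E\,e^{\sum\xi_j\Theta_j}B(\zeta;t),\qquad
M_N=\E\exp\Bigl(\sum_j\xi_j\Theta_j+\sum_kp_k(\zeta/N)\frac{p_k}k\Bigr)
$$
in the $\xi_j$ and the $p_k=p_k(t)$. Give each $\xi_j$ and each $p_k$ order $1$. Extending sec.\ 1.6, we call a sequence of such series {\it regular} if, in its logarithm, the coefficients of order $1$ converge after division by $N$, those of order $2$ converge, and the others tend to $0$. The coefficients of $\log M_N$ are joint cumulants. So regularity of $M_N$ is a law of large numbers together with a central limit theorem.

\begin{stm}{4.2. Lemma}
{\em i)} $F_N$ is regular if and only if $M_N$ is regular.

{\em ii)} In this case let $(R,S)$ be the data of $F_N|_{\xi=0}$, and put
$$
K=\frac1u+R,\qquad C=S+\pp_u\pp_v\log\frac{v-u}{K(u)-K(v)}.
$$
Let $g_k=\lim N^{-1}\E p_k(\zeta/N)$ and $g_{kl}=\lim\Cov(p_k(\zeta/N),p_l(\zeta/N))$. Then $G(z)=z^{-1}+\sum g_kz^{-k-1}$ is the inverse of $K$, and
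$$
\sum g_{kl}z^{-k-1}w^{-l-1}=G'(z)G'(w)\,C(G(z),G(w)).\eqno(4.2.1)
$$
Equivalently,
$$
g_k=\frac{\Res K^{k+1}}{k+1},\qquad g_{kl}=\Res_u\Res_vK(u)^kK(v)^lC(u,v).
$$

{\em iii)} Let $t_k/k$ be the limit of the coefficient of $\xi_1p_k$ in $\log F_N$, and put $T(v)=\sum t_kv^{k-1}$. Then $\Cov(\Theta_1,p_l(\zeta/N))\to\Res K^lT$.
\end{stm}

\begin{proof} i) Let $\sigma\in S_k$ have cycle type $\rho$, and let $\Theta$ be a monomial in the $\Theta_j$. Put $m(\sigma)=\E\,\Theta\,p_\rho(\zeta/N)$. Let $\gamma(\sigma)$ be the coefficient of $p_\rho(t)/z_\rho$ in $\E\,\Theta B(\zeta;t)$, where $z_\rho$ is the order of the centralizer of $\sigma$. By (2.1.1), for $N\ge k$,
$$
m=\sum_{|\kappa|=k}\frac{\E\,\Theta s_\kappa(\zeta)}{N^k}\,\chi^\kappa,\qquad
\gamma=\sum_{|\kappa|=k}\frac{\E\,\Theta s_\kappa(\zeta)}{\prod_{(i,j)\in\kappa}(N+j-i)}\,\chi^\kappa,
$$
where the $\chi^\kappa$ are the irreducible characters of $S_k$. Let $Y_j=\sum_{i<j}(ij)$. Symmetric polynomials in the $Y_j$ act on the representation $\kappa$ by evaluation at the contents of $\kappa$, see \cite{J}. So in the group algebra
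$$
m=\prod_j(1+Y_j/N)\,\gamma,\qquad \gamma=\prod_j(1+Y_j/N)^{-1}m.
$$

We treat both relations at once. Write either of them as $f'=\prod_j\phi(Y_j/N)f$, where $\phi(x)=(1+x)^{\pm1}=\sum\phi_nx^n$. The product is a sum over the words
$$
\pi=(i_1j_1)\cdots(i_rj_r),\qquad i_s<j_s,\quad j_1\le\dots\le j_r,
$$
with weights $N^{-r}\phi(\pi)$, where $\phi(\pi)=\prod_j\phi_{\#\{s:\,j_s=j\}}\in\{0,\pm1\}$. For $N>k^2$ the sum converges absolutely.

Adjoin to $\{1,\dots,k\}$ one point for each factor of $\Theta$. These points are fixed by all our permutations and count as cycles. Define the connected part $f^c$ of $f$ by
$$
f(\sigma)=\sum_{\mathcal V}\prod_{A\in\mathcal V}f^c(\sigma|_A),
$$
where $\mathcal V$ runs over the partitions of the enlarged set into $\sigma$-invariant blocks. Up to the usual symmetry factors, $\gamma^c$ and $m^c$ are the coefficients of $\log F_N$ and $\log M_N$. The order of a coefficient is the number of cycles.

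Suppose that every transposition of $\pi$ preserves the blocks of some partition. Then $\pi$ is uniquely recovered from its subwords in these blocks, and its weight is the product of their weights. Therefore
$$
f'^c(\sigma)=\sum_{\pi,\mathcal V}\phi(\pi)N^{-r}\prod_{A\in\mathcal V}f^c(\sigma'|_A),\qquad\sigma'=\pi^{-1}\sigma.\eqno(4.2.2)
$$
Here the blocks of $\mathcal V$ are $\sigma'$-invariant, and together with the transpositions of $\pi$ they must connect the whole set.

Assume that $f$ comes from a regular sequence. Then the terms of (4.2.2) with large $r$ contribute $o(1)$ in total, so it suffices to estimate each term separately. Let $O$ run over the orbits of the group generated by $\sigma$ and the transpositions of $\pi$. Suppose that $O$ contains $s_O$ cycles of $\sigma$, $s'_O$ cycles of $\sigma'$, and $r_O$ of the transpositions. The Riemann--Hurwitz formula gives
$$
r_O\ge s_O+s'_O-2.\eqno(4.2.3)
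$$
Call a cycle of $\sigma'$ {\it linked} if it is not a block of $\mathcal V$ by itself, and let $n_O$ be the number of linked cycles in $O$. A block with one cycle contributes $O(N)$, a block with two cycles $O(1)$, and a larger block $o(1)$. So the term is $O(N^E)$, where
$$
E=\sum_O(s'_O-n_O-r_O)\le\sum_O(2-s_O-n_O),
$$
and it is $o(N^E)$ if some block has three or more cycles. If there are several orbits, then connectedness forces $n_O\ge1$ for all $O$. Let $s=\sum s_O$. There are three cases.

a) $s=1$. There is one orbit, and $E\le1$. Equality holds exactly when no cycle is linked and (4.2.3) is an equality.

b) $s=2$. Then $E\le0$. Equality requires equality in (4.2.3), and either one orbit with no linked cycle, or two orbits with one linked cycle each.

c) $s\ge3$. Then $E\le0$, and equality requires $s_O=n_O=1$ for all $O$. By connectedness the $s$ linked cycles then form a single block. So every term tends to $0$.

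Hence $f'$ comes from a regular sequence too.

ii) Take $f=\gamma$ and $\Theta=1$. Every permutation is represented by exactly one word of nonzero weight; this word has minimal length and weight $1$. Write $R=\sum r_ku^{k-1}$ and $S=\sum s_{kl}u^{k-1}v^{l-1}$.

By a), $g_k$ is the sum over the non-crossing permutations of the products of the $r_n$, one factor for each cycle of length $n$. By b), $g_{kl}$ is the sum of two parts. The first is the same sum over the connected non-crossing permutations of the $(k,l)$-annulus. The second runs over pairs of non-crossing permutations with one distinguished cycle in each, and the factor $r_nr_{n'}$ of these cycles is replaced by $s_{nn'}$.

These are the moment--cumulant formulas of first and second order free probability. Their generating forms are $K(G(z))=z$ and
$$
\sum\frac{g_{kl}}{z^{k+1}w^{l+1}}=G'(z)G'(w)\Bigl(S(G(z),G(w))+\frac1{(G(z)-G(w))^2}\Bigr)-\frac1{(z-w)^2},
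$$
see \cite[\S\S2, 6]{CMSS}. The second identity is (4.2.1). The residue formulas follow from the substitution $z=K(u)$, $w=K(v)$.

iii) Take $\Theta=\Theta_1$, and let $\sigma$ be an $l$-cycle. Only the terms with two orbits occur in b). Their sum tends to $\sum_kt_k\,\pp g_l/\pp r_k$, and $\pp g_l/\pp r_k=\Res K^lu^{k-1}$ by ii).
\end{proof}

\section*{\S5. Tensor products and restrictions}

\ssec{5.1. Proof of Theorem 1.7} Apply Lemma 4.2 to $\zeta=\hat\la$, with $q=0$. The sequence $M_N$ is regular by Lemma 3.4, and $F_N=D_N\chi_\la$ by Lemma 2.2. So $D_N\chi_\la$ is regular. Comparing Lemma 3.4 with Lemma 4.2 ii), we find that its data are
$$
K_\mu(u)-\frac1u,\qquad
\pp_u\pp_v\log\frac{K_\mu(u)-K_\mu(v)}{(v-u)\bigl(K_\mu(u)L_\mu(v)+L_\mu(u)K_\mu(v)\bigr)}.
$$
Subtracting the data of $D_N$ given by Lemma 2.3, we get $(R_\mu,S_\mu)$. \qed

\begin{stm}{5.2. Lemma}
Let $\nu=\nu(N)$ be a random strict partition with at most $N$ parts and with $\nu_1\le cN$ for a constant $c$. Suppose that $\E\chi_\nu$ is regular with data $(R,S)$. Then

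{\em i)} $R=R_\mu$ for a unique $\mu\in\cM$, and $m_N[\nu]\to\mu$ weakly in probability.

{\em ii)} For all $k,l\ge1$,
$$
\Cov(p_k(\hat\nu/N),p_l(\hat\nu/N))\to\Res_u\Res_vK_\mu(u)^kK_\mu(v)^l\,C[K_\mu,S](u,v),
$$
and the higher joint cumulants tend to $0$. Here $\hat\nu$ is obtained by choosing $\nu$ and then completing it.
\end{stm}

\begin{proof} By Lemma 2.2, $\E B(\hat\nu;t)=D_N\E\chi_\nu$. By Lemma 2.3 this sequence is regular, and Lemma 4.2 applies with
$$
K=R+\frac1{\sinh u},\qquad C=C[K,S].
$$
So ii) will follow from i).

For odd $k$, the $k$th moment of $m_N[\nu]$ is $N^{-1}p_k(\hat\nu/N)$. Its mean tends to $g_k$, and its variance is $O(N^{-2})$. By a diagonal argument there are sets $\Lambda_N$ of partitions, of probability tending to $1$, such that all odd moments converge to the $g_k$ along every sequence chosen from these sets. Every weak limit point of such a sequence belongs to $\cM$, and it is determined by its odd moments, see sec.\ 3.1. Thus all these sequences converge to the same $\mu\in\cM$. This is convergence in probability.

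Now let $k\ge1$ be arbitrary. By Lemma 3.4 i), the conditional mean $N^{-1}\E(p_k(\hat\nu/N)\mid\nu)$ tends to the coefficient of $z^{-k-1}$ in $G_\mu$, uniformly on $\Lambda_N$. By (3.4.1) and Lemma 3.2.1 i), it is bounded uniformly in $\nu$ and $N$. Taking expectations we get $G=G_\mu$, that is, $R=R_\mu$. Uniqueness follows from Lemma 1.2.1.
\end{proof}

\ssec{5.3. Proof of Theorem 1.3} By the definition of $\nu$,
$$
\E\chi_\nu=\chi_{\la^1}\cdots\chi_{\la^r}.
$$
By Theorem 1.7 this sequence is regular with data $(\sum R_{\mu_j},\sum S_{\mu_j})$. Comparing degrees in $x_1$ gives $\nu_1\le\sum_j\la^j_1=O(N)$. Now apply Lemma 5.2, and recall that $p_k(\hat\nu)=p_k(\nu)$ for odd $k$. \qed

\ssec{5.4. Proof of part i) of Theorem 1.5} Let $\alpha\ge\beta$. Given the positions of the letters greater than $N_\alpha$, the rest of the tableau is uniformly distributed among the tableaux of shape $\nu^\alpha$. The generating function of these tableaux is $2^{\ell(\nu^\alpha)}P_{\nu^\alpha}$. Hence
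$$
\E\bigl(\chi_{\nu^\beta}(t_1,\dots,t_{N_\beta})\bigm|\nu^{\alpha'},\ \alpha'\ge\alpha\bigr)=\chi_{\nu^\alpha}(t_1,\dots,t_{N_\beta},0,\dots,0).\eqno(5.4.1)
$$
Take $\alpha=1$. By Theorem 1.7, the sequence $\E\chi_{\nu^\beta}$ in $N_\beta$ variables is regular with data $(R_\mu/\beta,S_\mu)$. Since $\nu^\beta\subset\la$, Lemma 5.2 applies. \qed

\ssec{5.5. Proof of part ii) of Theorem 1.5} We go through the chosen levels in decreasing order. For the first level, Lemma 5.2 shows that the sequence $M_N$ built from $\hat\nu^\alpha$ is regular, with $q=0$.

Suppose that it is regular at level $\alpha$, the $\Theta_j$ being centred odd power sums from earlier levels. Adjoin to the $\Theta_j$ finitely many of the centred variables $p_k(\nu^\alpha/N_\alpha)$ with $k$ odd. Up to centring, they are among the $p_k(\hat\nu^\alpha/N_\alpha)$, so regularity is preserved. By Lemmas 4.2, 2.2 and 2.3, the sequence
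$$
\E\,e^{\sum\xi_j\Theta_j}\chi_{\nu^\alpha}
$$
is regular. By (5.4.1), passing to the next level $\beta$ only sets some of the $t_i$ equal to $0$. This does not change the coefficients of the series in the $\xi_j$ and $p_k$. Multiply by $D_{N_\beta}$ and apply Lemma 4.2 again. We find that $M_N$ is regular at level $\beta$. By induction, the variables from all the levels are jointly Gaussian in the limit.

It remains to compute the covariance. Let $\Theta_1$ be the centred variable $p_k(\nu^\alpha/N_\alpha)$. The series $T$ of Lemma 4.2 iii) is the same at all levels $\beta\le\alpha$, because $D_{N_\beta}$ does not involve $\xi_1$. At level $\alpha$, the numbers $\Res K_{\mu_\alpha}^lT$ are given by Lemma 5.2 ii) for all $l\ge1$. They determine $T$, since $K_{\mu_\alpha}^l=v^{-l}+\cdots$. Thus
$$
T(v)=\Res_uK_{\mu_\alpha}(u)^k\,C[K_{\mu_\alpha},S_\mu](u,v).
$$
At level $\beta$, Lemma 4.2 iii) gives the limit covariance $\Res K_{\mu_\beta}^lT$, as claimed. \qed

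\end{document}
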